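\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\bic}{\overset{\leftrightarrow}{\omega}}
\newcommand{\deltil}{\tilde{\Delta}}
\newcommand{\delplus}{\Delta^{+}}
\newcommand{\delmin}{\Delta_{\min}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\let\leq\leqslant
\let\geq\geqslant

\title{A counting proof of Reed's theorem for digraphs}
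\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reed proved in 1998 that, for some $\epsilon>0$, all graphs satisfy
$\chi\leq\lceil(1-\epsilon)(\Delta+1)+\epsilon\omega\rceil$.
Kawarabayashi and Picasarri-Arrieta extended this to digraphs, with the
dichromatic number $\dic$, the biclique number $\bic$, and the largest
geometric mean $\deltil$ of the in- and out-degree of a vertex in place of
$\chi$, $\omega$, and $\Delta$.

We give a short proof of their theorem by counting dicolourings. It relies on
no earlier result. In particular, it uses neither the Local Lemma nor a
concentration inequality, and it does not distinguish between sparse and dense
neighbourhoods.

The argument only needs a bound on the maximum out-degree $\delplus$, and shows
that $\dic\leq\lceil(1-\epsilon)(\delplus+1)+\epsilon\bic\rceil$ for
$\epsilon=10^{-5}$. This stronger statement settles a problem and two
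conjectures of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

The chromatic number of a graph $G$ lies between its clique number $\omega(G)$
and $\Delta(G)+1$, where $\Delta(G)$ is its maximum degree. In 1998,
Reed~\cite{reed} predicted that, up to rounding, it is always in the lower half
of this interval.

\begin{conjecture}[Reed~\cite{reed}]
For every graph $G$, we have
$\chi(G)\leq\left\lceil\frac12(\Delta(G)+1+\omega(G))\right\rceil$.
\end{conjecture}

He showed that a fixed proportion of the interval can indeed be saved.

\begin{theorem}[Reed~\cite{reed}]\label{thm:reed}
For some $\epsilon>0$ and all graphs $G$,
\[
\chi(G)\leq\lceil(1-\epsilon)(\Delta(G)+1)+\epsilon\omega(G)\rceil .
\]
\end{theorem}

King and Reed~\cite{kingreed} found a shorter proof, and Hurley, de Joannis de
Verclos, and Kang~\cite{hjk} reached $\epsilon=0.119$ for large $\Delta$. Very
recently, Murff and Arsiwalla~\cite{murff} obtained $\epsilon=\frac14$ for all
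graphs, by combining Brooks' theorem with exchanges in an extremal colouring.

This paper is about the directed version of Theorem~\ref{thm:reed}. A
\emph{$k$-dicolouring} of a digraph $D$ assigns colours from
$[k]=\{1,\dots,k\}$ to its vertices so that no directed cycle is
monochromatic. The least $k$ for which one exists is the \emph{dichromatic
number} $\dic(D)$~\cite{neumannlara}. A \emph{biclique} is a set of vertices in
which there is an arc from each member to each other member, and $\bic(D)$ is
the maximum order of a biclique. We write
\[
\deltil(D)=\max_{v\in V(D)}\sqrt{d^+(v)\,d^-(v)}
\qquad\text{and}\qquad
\delplus(D)=\max_{v\in V(D)}d^+(v).
\]
Our aim is a simple proof of the following theorem. It contains both
Theorem~\ref{thm:reed} and a bound of Harutyunyan and Mohar~\cite{hm} for
oriented graphs.

\begin{restatable}[{Kawarabayashi and Picasarri-Arrieta~\cite[Thm.~1.7]{kp}}]{theorem}{thmmain}
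\label{thm:main}
For some $\epsilon>0$ and all digraphs $D$,
\[
\dic(D)\leq\lceil(1-\epsilon)(\deltil(D)+1)+\epsilon\bic(D)\rceil .
\]
\end{restatable}

The proof in~\cite{kp}, which is the only one we know of, follows the plan of
King and Reed and has three parts. Digraphs with sparse neighbourhoods are
coloured at random, using Talagrand's inequality and the Lov\'asz Local Lemma.
Dense neighbourhoods are treated with a list-colouring theorem of Erd\H{o}s,
Rubin, and Taylor. Large bicliques are dealt with through directed versions of
theorems of Haxell and of King.

We use none of these tools. We obtain Theorem~\ref{thm:main}, with
$\epsilon=\frac13\cdot10^{-5}$, as a quick consequence of the next statement,
in which in-degrees are unrestricted.

\begin{restatable}{theorem}{thmout}
\label{thm:out}
For $\epsilon_0=10^{-5}$ and all digraphs $D$,
\[
\dic(D)\leq\lceil(1-\epsilon_0)(\delplus(D)+1)+\epsilon_0\bic(D)\rceil .
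\]
\end{restatable}

The existence of such an $\epsilon_0$ was left open in~\cite[Sec.~8]{kp}, even
for oriented graphs, and that case is raised again in~\cite{hkpp}. The
obstacle noted there is that the Local Lemma does not apply when in-degrees are
unbounded.

The proof consists of two lemmas. The first one, proved in
Section~\ref{sec:count}, takes the place of both the sparse and the dense case.

\begin{restatable}{lemma}{lemcount}
\label{lem:count}
Let $d,s,x$ be positive integers with $10^5x\leq s\leq d\leq 6s$. If a digraph
$D$ satisfies $\delplus(D)<d$ and $\bic(D)\leq d-s$, then $\dic(D)\leq d-x$.
\end{restatable}

We show by induction that each new vertex multiplies the number of
dicolourings by at least $16$. This type of induction is due to
Rosenfeld~\cite{rosenfeld} and was developed by Wanless and Wood~\cite{ww}.
Pirot and Hurley~\cite{ph} and Martinsson~\cite{martinsson} used it to bound
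the average number of colours available at a vertex of a locally sparse or
triangle-free graph. Such averages are also studied, through deletion and
recolouring, in recent work on $(\Delta+2)$-colourings~\cite{glauber}. Saving a
colour by repeating it on two non-adjacent neighbours is a classical idea,
central to~\cite{reed}. Our contribution is the double counting that closes the
induction with fewer than $\Delta$ colours, assuming only a bound on the
biclique number and on the out-degrees.

The second lemma, proved in Section~\ref{sec:hit}, handles the range $d>6s$.

\begin{restatable}{lemma}{lemhit}
\label{lem:hit}
Let $d,s$ be positive integers with $d\geq 6s$. If a digraph $D$ satisfies
$\delplus(D)<d$ and $\bic(D)\leq d-s$, then some acyclic set of $D$ meets all
its bicliques of order $d-s$.
\end{restatable}

This is an out-degree version, with a weaker threshold, of results of
Rabern~\cite{rabern}, King~\cite{king}, and~\cite[Sec.~5]{kp}. The ideas in its
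proof are known.

Section~\ref{sec:main} derives Theorems~\ref{thm:out} and~\ref{thm:main} from
the two lemmas. Section~\ref{sec:further} records the consequences for the
questions of~\cite{kp}.

\section{Preliminaries}

Digraphs are finite, without loops or parallel arcs. Two vertices $u,v$ form a
\emph{digon} if $uv$ and $vu$ are both arcs, and an \emph{oriented graph} is a
digraph without digons. We write $N^+(v)$ for the set of out-neighbours of $v$.
A set $X\subseteq V(D)$ is \emph{acyclic} if the induced subdigraph $D[X]$ has
no directed cycle. We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$
and $X-v$.

If $X$ is acyclic and $v$ has no out-neighbour in $X$, or no in-neighbour in
$X$, then $X+v$ is acyclic. We use this repeatedly. For instance, it gives
$\dic(D)\leq\delplus(D)+1$ by greedy colouring.

\section{Counting dicolourings}\label{sec:count}

This section proves Lemma~\ref{lem:count}. Informally, call a colour free at
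$v$ if no out-neighbour of $v$ uses it. If $v$ has few free colours, then most
of its out-neighbours $u$ have a colour that is not repeated in $N^+(v)$. So
most colours that $u$ could have taken are free at $v$, and $v$ inherits from
$u$ nearly enough free colours for the induction. To make up the difference, we
show that a colour free at $v$ is seldom free at many more than $\bic(D)$
out-neighbours of $v$, since two of them could then take it together.

\lemcount*

\begin{proof}
Let $k=d-x$ and $\beta=16$. For $X\subseteq V(D)$, let $\CC(X)$ be the set of
$k$-dicolourings of $D[X]$. For $\phi\in\CC(X)$ and $v\in V(D)$, let
\[
F_v(\phi)=[k]\setminus\phi(N^+(v)\cap X).
\]
We prove that, for all $X\subseteq V(D)$ and all $v\notin X$,
\begin{equation}\label{eq:ind}
\sum_{\phi\in\CC(X)}|F_v(\phi)|\geq\beta\,|\CC(X)|.
\end{equation}
Giving $v$ any colour of $F_v(\phi)$ extends $\phi$ to a dicolouring, so
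\eqref{eq:ind} yields $|\CC(X+v)|\geq\beta|\CC(X)|$. As $|\CC(\emptyset)|=1$,
the lemma follows.

Suppose that \eqref{eq:ind} fails for $X$ and $v$, with $|X|$ minimum. Then
$\CC(X)\neq\emptyset$, and we write $\EE$ for the average over
$\phi\in\CC(X)$. Let $N=N^+(v)\cap X$, and define the following functions of
$\phi$:
\begin{itemize}
\item $\ell=|F_v(\phi)|$, so that $\EE(\ell)<\beta$;
\item $r$ is the number of colours used at least twice on $N$;
\item $U$ is the set of vertices of $N$ whose colour is used only once on $N$.
\end{itemize}
Exactly $k-\ell$ colours are used on $N$, and $|N|\leq d$. Hence
\begin{equation}\label{eq:r}
r\leq|N|-(k-\ell)\leq x+\ell
\qquad\text{and}\qquad
|U|=k-\ell-r\geq d-2(x+\ell).
\end{equation}
Give each $u\in U$ the weight
\[
w_u(\phi)=\min\bigl(4\beta,\ \ell+|F_u(\phi)\cap F_v(\phi)|+2\bigr),
\]
and let $w_u(\phi)=0$ for $u\in N\setminus U$. We bound the average of
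$W=\sum_{u\in N}w_u$ from both sides.

\begin{claim}\label{claim:lower}
$\EE(W)\geq2\beta\bigl(d-4x-4\EE(\ell)\bigr)$.
\end{claim}

\begin{proofclaim}
Fix $u\in N$ and $\psi\in\CC(X-u)$. An extension $\phi\in\CC(X)$ of $\psi$ has
$u\in U$ if and only if $\phi(u)\in F_v(\psi)$. Let $t$ be the number of
extensions with this property, let $t'$ be the number of other extensions, and
let $f=|F_u(\psi)\cap F_v(\psi)|$. Every colour of $F_u(\psi)$ gives an
extension, so
\[
f\leq t\leq|F_v(\psi)|
\qquad\text{and}\qquad
|F_u(\psi)|\leq f+t'.
\]
In each of the $t$ extensions with $u\in U$, we have $F_u(\phi)=F_u(\psi)$ and
$F_v(\phi)=F_v(\psi)-\phi(u)$. Thus $\ell\geq t-1$ and
$|F_u(\phi)\cap F_v(\phi)|\geq f-1$, which gives
$w_u(\phi)\geq\min(4\beta,t+f)$.

For every real $z$, we have $\frac z2\min(4\beta,z)\geq2\beta(z-\beta)$. This
is clear if $z\geq4\beta$, and it says $(z-2\beta)^2\geq0$ otherwise. Take
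$z=t+f$, so that $t\geq\frac z2$. The sum of $w_u$ over the extensions of
$\psi$ is then at least
\[
t\cdot\min(4\beta,t+f)\ \geq\ 2\beta(t+f-\beta)
\ \geq\ 2\beta(t-t')+2\beta\bigl(|F_u(\psi)|-\beta\bigr).
\]
Now sum over $\psi\in\CC(X-u)$. By the minimality of $X$, \eqref{eq:ind} holds
for the set $X-u$ and the vertex $u$, so the last term has a non-negative sum.
Therefore
\[
\sum_{\phi\in\CC(X)}w_u(\phi)\geq
2\beta\bigl(|\{\phi:u\in U\}|-|\{\phi:u\notin U\}|\bigr).
\]
Summing over $u\in N$ gives $\EE(W)\geq2\beta\,\EE(2|U|-|N|)$, and
$2|U|-|N|\geq d-4x-4\ell$ by~\eqref{eq:r}.
\end{proofclaim}

\begin{claim}\label{claim:upper}
$\EE(W)\leq(2d-s)\EE(\ell)+2d+16\beta^2(x+4\beta)$.
\end{claim}

\begin{proofclaim}
Let $\phi\in\CC(X)$ have $\ell<4\beta$. For $a\in F_v(\phi)$, let
$S_a=\{u\in U:a\in F_u(\phi)\}$. A \emph{switch} of $\phi$ consists of a colour
$a\in F_v(\phi)$ and an unordered pair of distinct vertices $u,u'\in S_a$ that
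do not form a digon. Let $m(\phi)$ be the number of switches of $\phi$. If
$\ell\geq4\beta$, put $m(\phi)=0$. We first check that, for every $\phi$,
\begin{equation}\label{eq:point}
W\leq(2d-s)\ell+2d+m.
\end{equation}
If $\ell\geq4\beta$, then $W\leq4\beta d\leq d\ell$, which is enough as
$s\leq d$. Assume that $\ell<4\beta$. Deleting from $S_a$ one vertex of each
switch with colour $a$ leaves a biclique, so there are at least $|S_a|-(d-s)$
such switches. Hence
\[
\sum_{u\in U}|F_u(\phi)\cap F_v(\phi)|=\sum_{a\in F_v(\phi)}|S_a|
\leq(d-s)\ell+m,
\]
and \eqref{eq:point} follows from $|U|\leq d$.

It remains to show that $\EE(m)\leq16\beta^2(x+4\beta)$. Given $\phi$ and one
of its switches, recolour both $u$ and $u'$ with $a$, and call the result
$\phi^*$. Neither vertex has an out-neighbour coloured $a$ by $\phi$, so a new
monochromatic directed cycle would use both arcs $uu'$ and $u'u$. As $u,u'$ do
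not form a digon, $\phi^*\in\CC(X)$. Since $u,u'\in U$, we have
\[
F_v(\phi^*)=(F_v(\phi)-a)\cup\{\phi(u),\phi(u')\},
\]
so $\ell(\phi^*)=\ell(\phi)+1\leq4\beta$. Moreover, $u$ and $u'$ are the only
vertices of $N$ coloured $a$ by $\phi^*$.

We can thus recover $\phi$ and the switch from $\phi^*$ by specifying $a$,
which determines $\{u,u'\}$, and the former colours of these two vertices.
By~\eqref{eq:r}, there are at most $r(\phi^*)\leq x+4\beta$ choices for $a$.
The former colours lie in $F_v(\phi^*)$, which leaves at most $(4\beta)^2$
choices for them. Hence $\sum_\phi m(\phi)\leq16\beta^2(x+4\beta)|\CC(X)|$.
\end{proofclaim}

The two claims, together with $\EE(\ell)<\beta$, give
\[
2\beta(d-4x-4\beta)<(2d-s)\beta+2d+16\beta^2(x+4\beta).
\]
The terms $2\beta d$ cancel. With $\beta=16$, $d\leq6s$, and $x\geq1$, we are
left with
\[
4s\leq16s-2d<128(x+16)+4096(x+64)<4\cdot10^5x,
\]
which contradicts $s\geq10^5x$.
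\end{proof}

\section{Meeting the largest bicliques}\label{sec:hit}

We turn to Lemma~\ref{lem:hit}. The first half of its proof is the argument of
Hajnal~\cite{hajnal} and Kostochka~\cite{kostochka} on intersecting maximum
cliques. The second half finds an acyclic system of representatives, in the
sense of Aharoni, Berger, and Kfir~\cite{abk}, by the count that Wanless and
Wood~\cite{ww} use for independent transversals. Wang~\cite[Sec.~2.1]{wang}
combines the same two steps for graphs in the case $s=2$, and we follow his
presentation.

\lemhit*

\begin{proof}
Let $\omega=d-s$, and call a biclique \emph{large} if it has order $\omega$.
Bicliques that share a vertex $z$ all lie in $N^+(z)+z$, so their union has at
most $\omega+s$ vertices.

\begin{claim}\label{claim:core}
For every large biclique $Q$, at least $4s$ vertices of $Q$ belong to all the
large bicliques that meet $Q$.
\end{claim}

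\begin{proofclaim}
Starting from $Q$, add these bicliques one at a time. Let $I$ and $Y$ be the
intersection and the union of those added so far. We maintain that
$I\neq\emptyset$ and $|I|+|Y|\geq2\omega$, which is true at the start. These
conditions imply $|Y|\leq\omega+s$, and hence $|I|\geq\omega-s\geq4s$.

Let $Q'$ be the next biclique. Since $|Q\cup Q'|\leq\omega+s$, it misses at
most $s$ vertices of $Q$, so it meets $I$. The set $I\cup(Y\cap Q')$ is a
biclique, so
\[
|I\setminus Q'|+|Y\cap Q'|\leq\omega=|Q'\setminus Y|+|Y\cap Q'|.
\]
Thus, when $Q'$ is added, $Y$ gains at least as many vertices as $I$ loses.
\end{proofclaim}

Take a maximal family $Q_1,\dots,Q_p$ of disjoint large bicliques, and let
$K_i\subseteq Q_i$ consist of $4s$ vertices given by Claim~\ref{claim:core}.
Every large biclique meets some $Q_i$, and so contains $K_i$. It is therefore
enough to find an acyclic set with one vertex in each $K_i$.

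For $J\subseteq[p]$, let $T(J)$ be the number of acyclic sets formed by
choosing one vertex from each $K_j$ with $j\in J$. We show by induction on
$|J|$ that $T(J+i)\geq2s\,T(J)$ for all $i\in[p]\setminus J$. As
$T(\emptyset)=1$, this gives $T([p])>0$.

A vertex of $K_j$, with $j\in J$, lies in at most $T(J-j)\leq T(J)/(2s)$ of the
sets counted by $T(J)$. Each $z\in K_i$ has at most $(d-1)-(\omega-1)=s$
out-neighbours outside $Q_i$. So at least half of these sets contain no
out-neighbour of $z$, and they remain acyclic when $z$ is added. Hence
$T(J+i)\geq4s\cdot T(J)/2$, as required.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We begin with the out-degree bound. Large bicliques are removed one colour at a
time, as in~\cite{kingreed}, until Lemma~\ref{lem:count} applies.

\thmout*

\begin{proof}
Let $s=\delplus(D)+1-\bic(D)\geq0$ and $x=\lfloor\epsilon_0s\rfloor$. The
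stated bound equals $\delplus(D)+1-x$, so greedy colouring gives it when $x=0$.
Assume that $x\geq1$. Keeping $s$ and $x$ fixed, we prove by induction on
$d\geq s$ that every digraph $H$ with $\delplus(H)<d$ and $\bic(H)\leq d-s$
satisfies $\dic(H)\leq d-x$. The theorem is the case $H=D$ and
$d=\delplus(D)+1$.

If $d\leq6s$, this is Lemma~\ref{lem:count}. Otherwise, extend the set given by
Lemma~\ref{lem:hit} to a maximal acyclic set $A$ of $H$. By maximality, every
vertex outside $A$ has an out-neighbour in $A$. Hence $\delplus(H-A)<d-1$ and
$\bic(H-A)\leq d-1-s$. By induction, $H-A$ has a $(d-1-x)$-dicolouring, and one
further colour suffices for $A$.
\end{proof}

To pass to $\deltil$, we use an observation of Harutyunyan and
Mohar~\cite{hm}, which also appears in~\cite{kp}: in a minimal counterexample,
no out-degree can be much larger than $\deltil$.

\thmmain*

\begin{proof}
Let $\epsilon=\epsilon_0/3$. Write $\deltil=\deltil(D)$ and $\bic=\bic(D)$, and
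let $k$ be the stated bound. Then $k\geq1$ and $k\geq\deltil/2$. Suppose that
$\dic(D)>k$, and let $H$ be a minimal induced subdigraph of $D$ with
$\dic(H)>k$. All in- and out-degrees of $H$ are at least $k$, since otherwise a
$k$-dicolouring of some $H-v$ would extend to $H$. Hence $k\leq\deltil$ and
$\delplus(H)\leq\deltil^2/k$.

Let $y=\deltil+1-k$. Then $1\leq y\leq\epsilon(\deltil+1-\bic)$, and
\[
\delplus(H)+1\leq k+(\deltil-k)\,\frac{\deltil+k}{k}+1
\leq k+3(y-1)+1\leq k+3y.
\]
As $k+3y\geq\deltil+1$, it follows that
\[
(1-\epsilon_0)(\delplus(H)+1)+\epsilon_0\bic(H)
\leq k+3y-3\epsilon(k+3y-\bic)\leq k.
\]
Theorem~\ref{thm:out} now gives $\dic(H)\leq k$, a contradiction.
\end{proof}

\section{Consequences and further research}\label{sec:further}

An oriented graph has biclique number at most $1$, so Theorem~\ref{thm:out}
bounds its dichromatic number by $(1-\epsilon_0)\delplus+2$. This
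solves~\cite[Problem~8.4]{kp}.

\begin{corollary}
If $D$ is an oriented graph with $\delplus(D)\geq4/\epsilon_0$, then
$\dic(D)\leq(1-\epsilon_0/2)\delplus(D)$.
\end{corollary}

Next, let $\delmin(D)=\max_{v}\min(d^+(v),d^-(v))$. Let $\vec\omega(D)$ be the
maximum of $|X_1|+|X_2|$ over all disjoint, possibly empty, bicliques $X_1,X_2$
such that all arcs from $X_1$ to $X_2$ are present. Note that
$\vec\omega(D)\leq2\bic(D)$. By~\cite[Prop.~8.3]{kp}, each digraph $D$ can be
transformed into a digraph $H$ with $\delplus(H)\leq\delmin(D)$,
$\bic(H)\leq\vec\omega(D)$, and $\dic(H)\geq\dic(D)$. Applying
Theorem~\ref{thm:out} to $H$ confirms Conjectures~8.1 and~8.2 of~\cite{kp}.

\begin{corollary}
For all digraphs $D$,
\begin{align*}
\dic(D)&\leq\lceil(1-\epsilon_0)(\delmin(D)+1)+\epsilon_0\vec\omega(D)\rceil\\
&\leq\lceil(1-\epsilon_0)(\delmin(D)+1)+2\epsilon_0\bic(D)\rceil .
\end{align*}
\end{corollary}

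Our constant was chosen to keep the proof short, and for graphs it is far
smaller than that of Murff and Arsiwalla~\cite{murff}. This suggests the
following question.

\begin{problem}
Does Theorem~\ref{thm:out} hold with $\epsilon_0=\frac14$?
\end{problem}

\end{document}
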